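\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

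\begin{document}

\title[Operator Connes-amenability of Fourier-Stieltjes algebras]{Operator Connes-amenability of Fourier-Stieltjes algebras: connected groups and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Runde, Spronk and Wiersma proved that the Fourier-Stieltjes algebra $B(G)$ fails to be operator Connes-amenable if $G$ is non-compact, has property (T) and has finite almost periodic compactification, and also if $G$ is discrete and lacks the factorization property. We show that, for an arbitrary locally compact group $G$, operator Connes-amenability of $B(G)$, or of any point separating weak*-closed subalgebra, forces $G$ to be quasi-SIN and to have the factorization property. It follows that if $G$ has an injective group von Neumann algebra, for instance if $G$ is almost connected or type I, then $B(G)$ is operator Connes-amenable exactly when $G$ is amenable. If $G$ has property (T), then a subalgebra as above exists exactly when $G$ is maximally almost periodic. For discrete groups we obtain a further necessary condition. It shows that the factorization property does not guarantee the existence of such a subalgebra, even for finitely generated groups.
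\end{abstract}

\maketitle

\section{Introduction}

Amenability of a locally compact group $G$ can be read off from several of the Banach algebras attached to it, as long as the notion of amenability is matched to the structure of the algebra. By Johnson's theorem \cite{J}, it is equivalent to amenability of $L^1(G)$. For the Fourier algebra $A(G)$ one must use the operator space structure, and Ruan \cite{Ruan} proved that $G$ is amenable precisely when $A(G)$ is operator amenable. For the measure algebra $M(G)$ one must use the weak* topology, and Runde \cite{Run1} proved that $G$ is amenable precisely when $M(G)$ is Connes-amenable.

The Fourier-Stieltjes algebra $B(G)$ carries both structures, which led Runde and Spronk \cite{RunS} to introduce operator Connes-amenability. They showed that $B(G)$ has this property if $G$ is amenable. They also showed that it has this property whenever $C^*(G)$ is residually finite dimensional, and so for free groups. The expected analogue of the three theorems above is therefore false in general, and the following problem arises; see \cite[Problem 1.1]{RSW}.

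\begin{prob}\label{prob:main}
Describe the locally compact groups whose Fourier-Stieltjes algebra is operator Connes-amenable.
\end{prob}

The first groups outside this class were found by Runde, Spronk and Wiersma \cite{RSW}. They proved that $B(G)$ is not operator Connes-amenable if $G$ is non-compact, has property (T), and has finite almost periodic compactification $G^{\AP}$ \cite[Theorem 3.2]{RSW}. For discrete $G$, they proved that the existence of an operator Connes-amenable weak*-closed subalgebra of $B(G)$ containing $A(G)$ implies the factorization property \cite[Theorem 4.2]{RSW}. These results do not apply to $\SL(2,\R)$. Its status, and that of non-amenable connected groups in general, was left open in \cite[Problems 5.1 and 5.2]{RSW}.

In Section \ref{sec:LC} we prove a theorem that contains both results and places no hypothesis on the group: \emph{if $B(G)$ has a point separating, weak*-closed, operator Connes-amenable subalgebra, then $G$ is quasi-SIN and has the factorization property} (Theorem \ref{thm:main}). This solves Problem \ref{prob:main} for all groups with injective group von Neumann algebra, among them all almost connected groups and all type I groups. For these, the expected analogue does hold: $B(G)$ is operator Connes-amenable if and only if $G$ is amenable (Corollary \ref{cor:inj}). For groups with property (T), a subalgebra as above exists if and only if $G$ is maximally almost periodic (Corollary \ref{cor:T}).

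It is then natural to ask whether the converse of Theorem \ref{thm:main} holds. In Section \ref{sec:discrete} we show that it does not. For discrete $G$, the existence of such a subalgebra also forces the property (T) subgroups of $G$ to carry mutually compatible precompact topologies (Theorem \ref{thm:discrete}). This rules out $\SL(3,\mathbb Q)$ and a certain finitely generated group, both of which have the factorization property. Problem \ref{prob:main} is not solved here in full generality, and Section \ref{sec:end} lists some of what remains.

The closest earlier work, apart from \cite{RSW}, concerns the Fourier algebra. Aristov, Runde and Spronk \cite{ARS} related quasi-SIN groups to approximate indicators for the diagonal of $G\times G$. Crann and Tanko \cite{CT} obtained conjugation invariant states on $VN(G)$ from contractive module maps, and combined this with a theorem of Lau and Paterson \cite{LP} to treat connected groups. We follow the same outline, but a virtual diagonal for $B(G)$ is neither contractive nor a priori central on all of the relevant von Neumann algebra. Lemmas \ref{lem:test} and \ref{lem:state} deal with these two difficulties. We also use standard arguments of Day and Hulanicki, in the form given to them by Bekka \cite{Bek}, and ideas of Kirchberg \cite{K}. The passage to square roots in Proposition \ref{prop:net} is an operator version of a device that Wiersma used in \cite[Theorem 4.2]{W}.

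\section{Preliminaries}

\subsection{Fourier-Stieltjes algebra}

Throughout, $G$ is a locally compact group with a left Haar measure and modular function $\Delta$. A \textit{density} is a non-negative element of $L^1(G)$ of norm one, and $f^\sharp(s)=f(s^{-1})\Delta(s)^{-1}$ for $f\in L^1(G)$. We will twice use the fact that a bounded left invariant functional on $L^1(G)$ is a multiple of the Haar integral.

Let $\varpi$ be the universal representation of $G$, acting on $\mc H$, and let $W^*(G)=\varpi(G)''=B(G)^*$. We write $s$ in place of $\varpi(s)$. The dual of the operator projective tensor product $B(G)\widehat\otimes B(G)$ is $W^*(G)\bar\otimes W^*(G)$. We view $B(G)\widehat\otimes B(G)$ as an algebra of functions on $G\times G$; it contains $A(G\times G)$. The action of an algebra on its dual is denoted by a dot. The adjoint of the multiplication of $B(G)$ is the normal $*$-homomorphism $\Gamma$ with $\Gamma(s)=s\otimes s$. Thus $\Gamma(f)=\int f(s)\,s\otimes s\,ds$ for $f\in L^1(G)$.

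Let $A_c(G)$ consist of the compactly supported elements of $A(G)$, and put
$$J(G)=\{w\in A_c(G): e\notin\supp w\}.$$
By \cite{Ey}, $A(G)$ is regular and $J(G)$ is dense in $\{w\in A(G):w(e)=0\}$. In particular, an ideal of $A(G)$ contains each element of $A_c(G)$ whose support misses the hull of the ideal.

For compact $C\subset G$, let $W_C$ be the weak*-closed span of $C$ in $W^*(G)$. If $y\in W_C$ and $u\in B(G)$, then $u\cdot y$ lies in $W_C$ and depends only on $u|_C$. Also $W_CW_{C'}\subset W_{CC'}$, $W_C^*=W_{C^{-1}}$, and $w\cdot W^*(G)\subset W_{\supp w}$ for $w\in A_c(G)$. Put
$$\mc T=\overline{\textstyle\bigcup_C W_C}^{\,\|\cdot\|}\qquad\text{and}\qquad \mc N=\textstyle\bigcup_{C\not\ni e}W_C .$$
Then $\mc T$ is a unital C*-algebra and $\mc N$ is a self-adjoint subspace of it. If $u$ is positive definite and $u(e)=1$, then $y\mapsto u\cdot y$ is a unital positive map on $\mc T$.

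\subsection{Operator Connes-amenability}

A completely contractive dual Banach algebra $B$ is \textit{operator Connes-amenable} if all weak*-continuous completely bounded derivations from $B$ into normal dual operator $B$-bimodules are inner \cite{RunS}. We only need the following characterization; see \cite{Run2} and \cite[Theorem 2.4]{RSW}. Let $\mc C(B)$ be the space of those $x\in(B\widehat\otimes B)^*$ for which both module maps $u\mapsto u\cdot x$ and $u\mapsto x\cdot u$ are weak*-weakly continuous. It contains $m^*(B_*)$, where $m$ is the multiplication map. Then $B$ is operator Connes-amenable if and only if it has an identity $1_B$ and there is $\mathbf D\in\mc C(B)^*$ with
$$u\cdot \mathbf D=\mathbf D\cdot u\quad(u\in B),\qquad \mathbf D(m^*a)=\la a,1_B\ra\quad(a\in B_*).$$

We write $\mc C$ for $\mc C(B(G))\subset W^*(G)\bar\otimes W^*(G)$. This space is norm-closed. It is invariant under the action of $B(G)\widehat\otimes B(G)$, and under left and right multiplication by $s\otimes t$ for $s,t\in G$. A weak*-closed subalgebra of $B(G)$ that separates the points of $G$ will be called \textit{separating}. Every weak*-closed subalgebra containing $A(G)$ is separating.

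\begin{lemma}\label{lem:D}
Let $B$ be an operator Connes-amenable weak*-closed subalgebra of $B(G)$. There is a bounded functional $D$ on $\mc B(\mc H\otimes\mc H)$ with the following properties.
\begin{enumerate}
\item $D((u\otimes1-1\otimes u)\cdot x)=0$ for all $u\in B$ and $x\in\mc C$.
\item If $x\in\mc C$ and $a\in C^*(G)$ satisfy $\la x,u\otimes v\ra=\la a,uv\ra$ for all $u,v\in B+\C1$, then $D(x)=\la a,1\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint $j^*$ of the natural map $j\colon B\widehat\otimes B\to B(G)\widehat\otimes B(G)$ is a $B$-bimodule map, and it takes $\mc C$ into $\mc C(B)$. Define
$$D(x)=\mathbf D(j^*x)+\la x,(1-1_B)\otimes(1-1_B)\ra\qquad(x\in\mc C),$$
and extend by the Hahn-Banach theorem. Both terms satisfy (1). In the situation of (2), they equal $\la a,1_B\ra$ and $\la a,1-1_B\ra$.
\end{proof}

The next lemma lets us average such functionals.

\begin{lemma}\label{lem:av}
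Let $D$ be a bounded functional on $\mc B(\mc H\otimes\mc H)$. There are a unital $*$-representation $\Pi$ of $\mc B(\mc H\otimes\mc H)$ and vectors $\xi,\eta$ fixed by $\Pi(\Gamma(G))$ such that $D^\natural(x)=\la\Pi(x)\xi,\eta\ra$ lies in the norm-closed convex hull of the functionals
$$x\mapsto D(\Gamma(g)x\Gamma(g'))\qquad(g,g'\in G).$$
\end{lemma}

\begin{proof}
Write $D(x)=\la\Pi(x)\xi_0,\eta_0\ra$. Let $\xi$ and $\eta$ be the vectors of least norm in the closed convex hulls of $\Pi(\Gamma(G))\xi_0$ and $\Pi(\Gamma(G))\eta_0$.
\end{proof}

\subsection{Quasi-SIN groups and the factorization property}

The group $G$ is \textit{quasi-SIN} if there is a net of densities $f_i$, with supports shrinking to $\{e\}$, such that $\|\delta_s*f_i*\delta_{s^{-1}}-f_i\|_1\to0$ uniformly on compact sets; see \cite{LR} and \cite[Theorem 2.6]{St}. Discrete groups and amenable groups are quasi-SIN. A quasi-SIN group is \textit{inner amenable}, meaning that $L^\infty(G)$ has a conjugation invariant mean.

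Let $\beta$ be the representation of $G\times G$ on $L^2(G)$ given by
$$(\beta(s,t)\xi)(x)=\Delta(t)^{1/2}\xi(s^{-1}xt).$$
Let $B_{\min}(G\times G)$ be the dual of $C^*(G)\otimes_{\min}C^*(G)$. It is a weak*-closed translation invariant subspace of $B(G\times G)$, and it contains the coefficients of every outer tensor product $\pi\times\pi'$. The group $G$ has the \textit{factorization property} if all coefficients of $\beta$ lie in $B_{\min}(G\times G)$. For discrete $G$ this means that the indicator function of $\diag(G)=\{(s,s):s\in G\}$ does \cite[Remark 4.1]{RSW}. Residually finite groups have the factorization property \cite[Proposition 7.3]{Oz}.

\section{Locally Compact Groups}\label{sec:LC}

The following notion links operator Connes-amenability with the two properties just recalled. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms of operators.

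\begin{defn}
A \textit{localizing net} for $G$ is a net of pairs $(\pi_i,T_i)$, where $\pi_i$ is a unitary representation of $G$ and $T_i$ is an operator on its space with $\|T_i\|_2=1$, such that:
\begin{enumerate}
\item[(L1)] $\epsilon_i(s):=\|\pi_i(s)T_i-T_i\pi_i(s)\|_2\to0$ uniformly on compact sets;
\item[(L2)] $\|w\tau_i\|_{B(G)}\to0$ for every $w\in J(G)$, where $\tau_i(s)=\la\pi_i(s)T_i,T_i\ra$.
\end{enumerate}
\end{defn}

To obtain convergence in norm in (L2), we need a large supply of elements of $\mc C$. The point of the first lemma is that $y$ need not be given by a measure.

\begin{lemma}\label{lem:test}
If $C\subset G$ is compact, $y\in W_C$ and $f\in L^1(G)$, then $\Gamma(f)(y\otimes1)\in\mc C$.
\end{lemma}

\begin{proof}
Suppose that $t\mapsto x_t\in W^*(G)\bar\otimes W^*(G)$ is bounded, weak*-continuous, and supported in a compact set $L$. Then $u\mapsto\int u(t)x_t\,dt$ is weak*-weakly continuous on $B(G)$. Indeed, it is the composition of the weak*-weakly continuous restriction map $B(G)\to L^1(L)$ with a bounded operator.

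As $\mc C$ is closed, we may assume that $f^\sharp\in A_c(G)$. Put $x=\Gamma(f)(y\otimes1)$. Then $(1\otimes u)\cdot x=\int u(t)f(t)\,ty\otimes t\,dt$, which has the form just considered.

For the other variable, choose $w\in A_c(G)$ equal to $1$ on $C$. For $u,v\in B(G)$ we have $\la x,u\otimes v\ra=\la y,\phi\ra$, where the substitution $s=tr$ gives
$$\phi(r)=w(r)\int f(t)u(tr)v(t)\,dt=\int u(s)k_s(r)v_s(r)\,ds,$$
with
$$k_s(r)=\Delta(s)^{-1}w(r)f^\sharp(rs^{-1}),\qquad v_s(r)=v(sr^{-1}).$$
The map $s\mapsto k_s\in A(G)$ is norm continuous and compactly supported. The map $s\mapsto v_s\in B(G)$ is norm continuous, and $\|v_s\|=\|v\|$. Hence $\phi=\int u(s)k_sv_s\,ds$ as a Bochner integral in $B(G)$. Define $z_s\in W^*(G)$ by $\la z_s,v\ra=\la y,k_sv_s\ra$. Then $s\mapsto z_s$ is bounded, weak*-continuous and compactly supported, and $x=\int s\otimes z_s\,ds$. So $(u\otimes1)\cdot x=\int u(s)\,s\otimes z_s\,ds$ also has the required form.
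\end{proof}

\begin{lemma}\label{lem:state}
Suppose $B(G)$ has a separating operator Connes-amenable subalgebra $B$. Then there is a state $\Phi$ on $\mc B(\mc H)$ that vanishes on $\mc N$ and satisfies $\Phi(sbs^{-1})=\Phi(b)$ for all $s\in G$ and $b\in\mc B(\mc H)$.
\end{lemma}

\begin{proof}
Let $D$ be as in Lemma \ref{lem:D}. The functions $(u\otimes1-1\otimes u)F$, with $u\in B$ and $F\in A(G\times G)$, span an ideal of $A(G\times G)$. Its hull is $\diag(G)$, because $B$ separates points. Hence $D(F\cdot x)=0$ whenever $x\in\mc C$ and $F\in A_c(G\times G)$ has support disjoint from $\diag(G)$.

Let $f\in C_c(G)$, $g\in G$, and $y\in W_C$ with $e\notin C$. By Lemma \ref{lem:test}, $x=\Gamma(f)(y\otimes1)\Gamma(g)$ belongs to $\mc C$. It lies in the weak*-closed span of the elements $trg\otimes tg$ with $t\in\supp f$ and $r\in C$. The pairs $(trg,tg)$ form a compact set disjoint from $\diag(G)$, so $x=F\cdot x$ for some $F$ as above. Thus $D(x)=0$. On the other hand, $D(\Gamma(f))=\int f$ by Lemma \ref{lem:D}(2).

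Now fix a density $f\in C_c(G)$ and apply Lemma \ref{lem:av} to $x\mapsto D(\Gamma(f)x)$. Since $\Gamma(f)\Gamma(g)=\Gamma(f*\delta_g)$, we obtain $\Pi$ and vectors $\xi,\eta$, fixed by the unitaries $U(s)=\Pi(\Gamma(s))$, such that
$$\la\xi,\eta\ra=1\qquad\text{and}\qquad\la\Pi(y\otimes1)\xi,\eta\ra=0\quad(y\in\mc N).$$
We will replace $\xi$ and $\eta$ by a single vector.

Let $\mc M=\Pi(\mc T\otimes1)''$, which is normalized by $U(G)$. Put $\zeta_\pm=(\xi\pm\eta)/2$ and write $\omega_\zeta$ for the vector functional of $\zeta$. The hermitian functional $\mu=\omega_{\zeta_+}-\omega_{\zeta_-}$ on $\mc M$ is the real part of $a\mapsto\la a\xi,\eta\ra$. Let $\mu=\mu_+-\mu_-$ be its Jordan decomposition. By uniqueness, $\mu_+$ is invariant under conjugation by $U(G)$, so its support $q\in\mc M$ commutes with $U(G)$. We have $\mu_+=\mu(q\,\cdot\,q)\leq\omega_{q\zeta_+}$. Hence there is a unique positive contraction $h\in\mc M'$, vanishing on $(\mc Mq\zeta_+)^\perp$, with $\mu_+(a)=\la ahq\zeta_+,q\zeta_+\ra$ for $a\in\mc M$. By uniqueness, $h$ commutes with $U(G)$. Thus $\zeta=h^{1/2}q\zeta_+$ is fixed by $U(G)$ and $\mu_+=\omega_\zeta$. Moreover $\|\zeta\|^2\geq\mu(1)=1$. So
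$$\Phi(b)=\|\zeta\|^{-2}\la\Pi(b\otimes1)\zeta,\zeta\ra$$
is a conjugation invariant state on $\mc B(\mc H)$.

It remains to see that $\Phi$ vanishes on $\mc N$. Let $\nu$ and $\nu_\pm$ be the compositions of $\mu$ and $\mu_\pm$ with $y\mapsto\Pi(y\otimes1)$ on $\mc T$. By Kaplansky's density theorem, $\nu=\nu_+-\nu_-$ is the Jordan decomposition of $\nu$. Since $\mc N$ is self-adjoint, $\nu$ vanishes on it. Let $u\in B(G)$ be positive definite with $u(e)=1$. If $y\in W_C$ and $w\in A_c(G)$ equals $1$ on $C$, then $u\cdot y-y=((u-1)w)\cdot y$. This lies in the norm closure of $\mc N$, since $(u-1)w\in\overline{J(G)}$. Therefore
$$\nu(y)=\nu(u\cdot y)=\nu_+(u\cdot y)-\nu_-(u\cdot y)\qquad(y\in\mc T).$$
The two functionals on the right are positive and have the same norms as $\nu_+$ and $\nu_-$. Uniqueness of the Jordan decomposition gives $\nu_+(u\cdot y)=\nu_+(y)$. If $y\in W_C$ and $e\notin C$, we can choose $u$ to vanish on $C$, and we get $\nu_+(y)=0$.
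\end{proof}

\begin{lemma}\label{lem:Day}
If there is a state $\Phi$ as in Lemma \ref{lem:state}, then $G$ has a localizing net.
\end{lemma}

\begin{proof}
For $f\in L^1(G)$ and $b\in\mc B(\mc H)$, put $f\star b=\int f(s)\,sbs^{-1}\,ds$. The functional $f\mapsto\Phi(f\star b)$ is left invariant, so $\Phi(f\star b)=\Phi'(b)\int f$ for some state $\Phi'$. As $f\star(f'\star b)=(f*f')\star b$, we have $\Phi'(f\star b)=\Phi'(b)$ for every density $f$. Since $f\star\mc N\subset\mc N$ for $f\in C_c(G)$, the state $\Phi'$ vanishes on $\mc N$.

Choose positive operators $h_i$ of trace one that converge weak* to $\Phi'$, and put $\tau_i(s)=\Tr(sh_i)$. For each density $f$, we have $f\star h_i-h_i\to0$ weakly in the trace class, because $\Tr((f\star h_i)b)=\Tr(h_i(f^\sharp\star b))$. For each $w\in J(G)$, we have $w\tau_i\to0$ weakly in $B(G)$, because $w\cdot W^*(G)\subset\mc N$. After passing to convex combinations, we may assume that all these limits hold in norm.

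Fix a density $f\in C_c(G)$ and let $h_i'=f\star h_i$. Then $sh_i's^{-1}=(\delta_s*f)\star h_i$, and $\delta_s*f$ ranges over a norm compact set as $s$ ranges over a compact set. So $\|sh_i's^{-1}-h_i'\|_1\to0$ uniformly on compact sets. The Powers-St\o rmer inequality \cite{PS},
\begin{equation}\label{eqn:PS}
\|c-d\|_2^2\leq\|c^2-d^2\|_1\qquad(c,d\geq0),
\end{equation}
now gives (L1) for $\pi_i=\varpi$ and $T_i=(h_i')^{1/2}$.

The corresponding coefficient is $\tau_i'(s)=\int f(t)\tau_i(t^{-1}st)\,dt$. Given $w\in J(G)$, choose $w'\in J(G)$ equal to $1$ on $\{t^{-1}st:s\in\supp w,\ t\in\supp f\}$. Then $\|w\tau_i'\|\leq\|w\|\,\|w'\tau_i\|\to0$, which is (L2).
\end{proof}

We next extract information about $G$ from a localizing net $(\pi_i,T_i)$. Let $\mc K_i$ be the Hilbert space of Hilbert-Schmidt operators on the space of $\pi_i$. It carries the representation $\sigma_i(s,t)X=\pi_i(s)X\pi_i(t)^*$ of $G\times G$, which is equivalent to $\pi_i\times\bar\pi_i$. For $\xi\in L^2(G)$ define
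$$V_i(\xi)\colon L^2(G)\to\mc K_i,\qquad V_i(\xi)\phi=\int\xi(x)\phi(x)\,\pi_i(x)T_i\,dx .$$
This operator depends linearly on $\xi$, and $\|V_i(\xi)\|_2=\|\xi\|$. For $\xi\geq0$ put
$$R_i(\xi)=|V_i(\xi)|,\qquad S_i(\xi)=|V_i(\xi)^*| .$$
These are Hilbert-Schmidt operators on $L^2(G)$ and $\mc K_i$, respectively, both of norm $\|\xi\|$. They are positively homogeneous in $\xi$.

\begin{lemma}\label{lem:RS}
Let $\xi,\eta\in L^2(G)$ be non-negative, and let $s,t\in G$. Write $\beta=\beta(s,t)$ and $\sigma_i=\sigma_i(s,t)$.
\begin{enumerate}
\item $\|R_i(\xi)-R_i(\eta)\|_2^2\leq\|\xi-\eta\|(\|\xi\|+\|\eta\|)$, and likewise for $S_i$.
\item $\|R_i(\xi+\eta)-R_i(\xi)-R_i(\eta)\|_2\to0$, and likewise for $S_i$.
\item Both $\|\beta R_i(\xi)\beta^*-R_i(\beta\xi)\|_2^2$ and $\|\sigma_iS_i(\xi)\sigma_i^*-S_i(\beta\xi)\|_2^2$ are at most $2\|\xi\|^2\epsilon_i(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
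For Hilbert-Schmidt operators $a$ and $b$ between two Hilbert spaces, \eqref{eqn:PS} and the identity $\|\,|a|\,|b|\,\|_1=\|ab^*\|_1$ give
\begin{align}
\big\||a|-|b|\big\|_2^2&\leq\|a-b\|_2(\|a\|_2+\|b\|_2),\label{eqn:cont}\\
\big\||a+b|-|a|-|b|\big\|_2^2&\leq2\|b^*a\|_1+2\|ab^*\|_1.\label{eqn:add}
\end{align}
Neither right hand side changes when $a$ and $b$ are replaced by their adjoints. Part (1) follows from \eqref{eqn:cont}.

For (2), suppose first that $\xi$ and $\eta$ are supported in disjoint compact sets $C$ and $C'$. Let $a=V_i(\xi)$ and $b=V_i(\eta)$. Then $ab^*=0$, and $b^*a$ is the integral operator with kernel
$$(y,x)\mapsto\eta(y)\tau_i(y^{-1}x)\xi(x).$$
Choose $w\in J(G)$ equal to $1$ on $C'^{-1}C$. The kernel is unchanged if $\tau_i$ is replaced by $w\tau_i$. Write $(w\tau_i)(y^{-1}x)=\la\pi(x)\alpha,\pi(y)\alpha'\ra$ with $\|\alpha\|\|\alpha'\|=\|w\tau_i\|$. This expresses $b^*a$ as a product of two Hilbert-Schmidt operators, of norms $\|\eta\|\|\alpha'\|$ and $\|\xi\|\|\alpha\|$. Hence $\|b^*a\|_1\leq\|\xi\|\|\eta\|\|w\tau_i\|\to0$, and \eqref{eqn:add} proves (2) in this case.

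By induction, if $C_1,\dots,C_n$ are disjoint compact sets and $c_j\geq0$, then
$$\Big\|R_i\Big(\sum_jc_j1_{C_j}\Big)-\sum_jc_jR_i(1_{C_j})\Big\|_2\to0,$$
and likewise for $S_i$. So (2) holds when $\xi$ and $\eta$ are non-negative combinations of the same functions $1_{C_j}$. Any pair of non-negative functions in $L^2(G)$ can be approximated by such pairs, and (1) completes the proof of (2).

For (3), a change of variables gives
$$\sigma_iV_i(\xi)\beta^*\phi=\int(\beta\xi)(x)\phi(x)\,\pi_i(x)\big[\pi_i(t)T_i\pi_i(t)^*\big]\,dx .$$
Thus $\|\sigma_iV_i(\xi)\beta^*-V_i(\beta\xi)\|_2=\|\xi\|\epsilon_i(t)$. Now apply \eqref{eqn:cont} to these two operators and to their adjoints.
\end{proof}

\begin{prop}\label{prop:net}
A group with a localizing net is quasi-SIN and has the factorization property.
\end{prop}

\begin{proof}
We begin with the factorization property. Let $\xi,\eta\in L^2(G)$ be non-negative. Since $S_i$ preserves norms and takes positive values, Lemma \ref{lem:RS}(2) shows that $\la S_i(\xi),S_i(\eta)\ra\to\la\xi,\eta\ra$. By Lemma \ref{lem:RS}(1), this convergence is uniform for $\xi$ in a norm compact set. So Lemma \ref{lem:RS}(3) and (L1) give
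$$\la\sigma_i(s,t)S_i(\xi)\sigma_i(s,t)^*,S_i(\eta)\ra\to\la\beta(s,t)\xi,\eta\ra$$
uniformly on compact subsets of $G\times G$. The left side is a coefficient of
$$\sigma_i\otimes\bar\sigma_i\cong(\pi_i\otimes\bar\pi_i)\times(\bar\pi_i\otimes\pi_i),$$
of norm at most $\|\xi\|\|\eta\|$. The limit therefore lies in $B_{\min}(G\times G)$. By linearity, so does every coefficient of $\beta$.

We turn to the quasi-SIN property. For a Hilbert-Schmidt operator $r$ on $L^2(G)$ with kernel $r(x,y)$, put $q(r)(z)=\int|r(x,xz)|^2\,dx$. This is the image of the measure $|r(x,y)|^2\,dx\,dy$ under $(x,y)\mapsto x^{-1}y$. Consequently $\|q(r)\|_1=\|r\|_2^2$, and
\begin{gather*}
\|q(r)-q(r')\|_1\leq\|r-r'\|_2(\|r\|_2+\|r'\|_2),\\
q(\beta(s,t)r\beta(s,t)^*)=\delta_t*q(r)*\delta_{t^{-1}}.
\end{gather*}
Moreover, $q$ is additive on disjointly supported kernels. For non-negative $f\in L^1(G)$ define
$$Q_i(f)=q\big(R_i(\sqrt f)\big).$$
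The maps $Q_i$ are positively homogeneous and norm preserving. They are equicontinuous by Lemma \ref{lem:RS}(1). If $f$ vanishes off a set $E$, then the kernel of $R_i(\sqrt f)$ vanishes off $E\times E$, and $Q_i(f)$ vanishes off $E^{-1}E$. So Lemma \ref{lem:RS}(2) gives
\begin{equation}\label{eqn:Qadd}
\|Q_i(f+f')-Q_i(f)-Q_i(f')\|_1\to0
\end{equation}
when $ff'=0$. Approximating by simple functions as before, we obtain \eqref{eqn:Qadd} for all $f,f'\geq0$. Finally, Lemma \ref{lem:RS}(3) gives
\begin{equation}\label{eqn:Qeq}
\|\delta_t*Q_i(f)*\delta_{t^{-1}}-Q_i(\delta_s*f*\delta_{t^{-1}})\|_1\leq2\|f\|_1\sqrt{2\epsilon_i(t)}.
\end{equation}
Taking $t=e$ shows that $Q_i(\delta_s*f)=Q_i(f)$.

We claim that $\|Q_i(f)-Q_i(f')\|_1\to0$ for any two densities $f$ and $f'$. Suppose not. Along a subnet there are then real $\phi_i$ in the unit ball of $L^\infty(G)$ with $\int(Q_i(f)-Q_i(f'))\phi_i\geq c>0$. Along a further subnet, $\ell(k)=\lim_i\int Q_i(k)\phi_i$ exists for every non-negative $k\in L^1(G)$. By \eqref{eqn:Qadd}, $\ell$ extends to a bounded linear functional on $L^1(G)$. It is left invariant, hence a multiple of the Haar integral. Thus $\ell(f)=\ell(f')$, a contradiction.

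By equicontinuity, the convergence in the claim is uniform for $f'$ in a norm compact set. Let $E$ be a compact neighbourhood of $e$, and let $f$ be a density supported in $E$. Then $Q_i(f)$ is a density supported in $E^{-1}E$. By \eqref{eqn:Qeq} and the claim,
$$\|\delta_t*Q_i(f)*\delta_{t^{-1}}-Q_i(f)\|_1\to0$$
uniformly for $t$ in compact sets. As $E$ was arbitrary, $G$ is quasi-SIN.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group. Suppose that $B(G)$ has an operator Connes-amenable weak*-closed subalgebra that separates the points of $G$. Then $G$ is quasi-SIN and has the factorization property. The same is true of every locally compact group that admits a continuous injective homomorphism into $G$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:state} and \ref{lem:Day} provide a localizing net $(\pi_i,T_i)$ for $G$. Let $\iota\colon H\to G$ be a continuous injective homomorphism. Given $w\in J(H)$, choose $w'\in J(G)$ equal to $1$ on $\iota(\supp w)$. Then $\|w(\tau_i\circ\iota)\|\leq\|w\|\,\|w'\tau_i\|\to0$. So $(\pi_i\circ\iota,T_i)$ is a localizing net for $H$, and Proposition \ref{prop:net} applies.
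\end{proof}

For discrete groups this recovers \cite[Theorem 4.2]{RSW}. In the non-discrete case, the quasi-SIN condition is a strong restriction.

\begin{corollary}\label{cor:inj}
Let $G$ be a locally compact group such that $VN(G)$ is injective, for instance an almost connected group or a type I group. The following are equivalent.
\begin{enumerate}
\item $B(G)$ is operator Connes-amenable.
\item $B(G)$ has a separating operator Connes-amenable subalgebra.
\item $G$ is amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
For the injectivity of $VN(G)$ in the two special cases, see \cite{Co} and \cite{Pat}. The implication (1) $\Rightarrow$ (2) is trivial, and (3) $\Rightarrow$ (1) is \cite[Theorem 4.4]{RunS}. If (2) holds, then $G$ is inner amenable by Theorem \ref{thm:main}. An inner amenable group with injective group von Neumann algebra is amenable by \cite[Corollary 3.2]{LP}.
\end{proof}

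\begin{example}
The algebra $B(G)$ is not operator Connes-amenable if $G$ is $\SL(2,\R)$ or any other non-amenable connected group. This answers \cite[Problems 5.1 and 5.2]{RSW}. The same conclusion holds for $\SL(2,k)$ over any local field $k$, and for the automorphism group of a regular tree of finite degree at least three, since these groups are type I and non-amenable. By the last assertion of Theorem \ref{thm:main}, it also holds for any group into which one of these embeds continuously. In particular, if $B(G)$ is operator Connes-amenable, then the identity component of $G$ is amenable.
\end{example}

Recall that $G$ is \textit{maximally almost periodic} if $G\to G^{\AP}$ is injective. The proof of the next corollary follows Kirchberg's argument in \cite{K}; compare \cite[Section 6]{W}.

\begin{corollary}\label{cor:T}
Let $G$ be a locally compact group with property (T). The following are equivalent.
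\begin{enumerate}
\item $B(G)$ has an operator Connes-amenable weak*-closed subalgebra containing $A(G)$.
\item $B(G)$ has a separating operator Connes-amenable subalgebra.
\item $G$ is maximally almost periodic.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is trivial, and (3) $\Rightarrow$ (1) is \cite[Proposition 4.6]{RSW}. Assume (2), and take a localizing net $(\pi_i,T_i)$. By (L1) and property (T), there are Hilbert-Schmidt operators $T_i'$ commuting with $\pi_i$ such that $\|T_i-T_i'\|_2\to0$; see \cite[Proposition 1.1.9]{BHV}. The closed range of $T_i'$ is spanned by the eigenspaces of $T_i'T_i'^*$ for its non-zero eigenvalues, and these are finite dimensional and invariant. So if $s$ is in the kernel of $G\to G^{\AP}$, then $\pi_i(s)T_i'=T_i'$, whence $\tau_i(s)\to1$. By (L2) this forces $s=e$.
\end{proof}

A non-compact group with $G^{\AP}$ finite is not maximally almost periodic, so Corollary \ref{cor:T} contains \cite[Theorem 3.2]{RSW}. It also applies to groups such as $\mathbb T^3\rtimes\SL(3,\Z)$, for which $G^{\AP}$ is infinite. For Lie groups with arbitrarily many components we can say the following.

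\begin{corollary}\label{cor:Lie}
Let $G$ be a Lie group with Lie algebra $\mf g$. If $B(G)$ has a separating operator Connes-amenable subalgebra, then the closure $L$ of $\Ad(G)$ in $\GL(\mf g)$ is amenable.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $G$ is quasi-SIN. Transport the corresponding densities to $\mf g$ by the logarithm. This gives absolutely continuous probability measures $\nu_i$ with $\|\Ad(s)_*\nu_i-\nu_i\|\to0$ for each $s\in G$. Let $n=\dim\mf g$. The product measures $\nu_i^{\otimes n}$ are also asymptotically invariant, and they are carried by the set of bases of $\mf g$, which is a copy of $\GL(\mf g)$. A Borel cross-section for $L\backslash\GL(\mf g)$ provides an $L$-equivariant Borel map $\GL(\mf g)\to L$. We thus obtain a mean on the bounded Borel functions on $L$ that is invariant under the dense subgroup $\Ad(G)$. Its restriction to the bounded uniformly continuous functions is $L$-invariant.
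\end{proof}

\begin{example}
For $G=\mathbb T^2\rtimes\SL(2,\Z)$, Corollary \ref{cor:Lie} shows that $B(G)$ is not operator Connes-amenable. This group does not have property (T) and its identity component is amenable. It is also inner amenable, since it has a compact open normal subgroup.
\end{example}

\section{Discrete Groups}\label{sec:discrete}

In this section $G$ is discrete, and a \textit{Kazhdan group} is a group with property (T). Discrete groups are quasi-SIN, so the converse of Theorem \ref{thm:main} would say that the factorization property produces a separating operator Connes-amenable subalgebra. Kazhdan subgroups supply further elements of $\mc C$, and with them an obstruction.

Let $H\leq G$ be a Kazhdan subgroup. We regard $C^*(H)$ and $W^*(H)$ as subalgebras of $C^*(G)$ and $W^*(G)$. For $u\in B(G)$, let $u^{\AP}\in A(H^{\AP})$ be the almost periodic part of $u|_H$. The map $u\mapsto u^{\AP}$ is a homomorphism, since the complementary summand of $B(H)$ is an ideal; see \cite{RunS} and \cite[Section 3]{RSW}. Define $\kappa_H\colon H^{\AP}\to W^*(H)$ by
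$$\la\kappa_H(k),u\ra=u^{\AP}(k).$$
Then $\kappa_H$ is weak*-continuous and multiplicative, and $\Gamma(\kappa_H(k))=\kappa_H(k)\otimes\kappa_H(k)$. The projection $z_H=\kappa_H(e)$ is the central support in $W^*(H)$ of the finite dimensional representations, and $\kappa_H(s)=z_Hs$ for $s\in H$.

Each finite dimensional irreducible representation of $H$ is isolated in $\widehat H$ \cite[Theorem 1.2.5]{BHV}, and so corresponds to a direct summand of $C^*(H)$. It follows that
\begin{equation}\label{eqn:kappa}
\int_{H^{\AP}}h(k)\kappa_H(k)\,dk\in C^*(H)\qquad(h\in L^1(H^{\AP})).
\end{equation}
For $h=1$ this is the Kazhdan projection $p_H$, which is a norm limit of convex combinations of elements of $H$. We write $|E|$ for the normalized Haar measure of $E\subset H^{\AP}$.

\begin{lemma}\label{lem:E}
Let $B$ and $D$ be as in Lemma \ref{lem:D}. For $g,g'\in G$ and $y\in H^{\AP}$, put
$$E_{g,g'}(y)=\{k\in H^{\AP}:\la g\kappa_H(ky)g',u\ra=\la g\kappa_H(k)g',u\ra\text{ for all }u\in B\}.$$
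Then $D\big(\Gamma(g)\Gamma(p_H)(\kappa_H(y)\otimes1)\Gamma(g')\big)=|E_{g,g'}(y)|$.
\end{lemma}

\begin{proof}
Write $E$ for the closed set $E_{g,g'}(y)$, and let $r(u)(k)=\la g\kappa_H(k)g',u\ra$. Then $r\colon B(G)\to A(H^{\AP})$ is a unital homomorphism. By \eqref{eqn:kappa}, it is weak*-weakly continuous as a map into $L^1(H^{\AP})$. Define a bounded map $x$ on $L^1(H^{\AP})$ by
$$x(h)=\int h(k)\;g\kappa_H(ky)g'\otimes g\kappa_H(k)g'\,dk .$$
We must compute $D(x(1))$. For bounded $h$,
$$(u\otimes1)\cdot x(h)=x\big(h\,r(u)(\,\cdot\,y)\big),\qquad(1\otimes u)\cdot x(h)=x\big(h\,r(u)\big),$$
and so $x(h)\in\mc C$.

There is $d\in L^\infty(H^{\AP})$ with $D(x(h))=\int hd$. By Lemma \ref{lem:D}(1), $\big(r(u)(\,\cdot\,y)-r(u)\big)d=0$ almost everywhere for each $u\in B$. A compact set disjoint from $E$ is covered by finitely many open sets, on each of which some function $r(u)(\,\cdot\,y)-r(u)$ has no zero. Hence $d=0$ almost everywhere off $E$, and $D(x(1))=D(x(1_E))$. For $u,v\in B+\C1$ we have $\la x(1_E),u\otimes v\ra=\int_Er(uv)$. So \eqref{eqn:kappa} and Lemma \ref{lem:D}(2) give $D(x(1_E))=|E|$.
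\end{proof}

A group topology is \textit{precompact} if it is induced by an injective homomorphism into a compact Hausdorff group. By Kirchberg's theorem \cite{K}, each Kazhdan subgroup of a group with the factorization property has such a topology. Operator Connes-amenability forces these topologies to fit together.

\begin{theorem}\label{thm:discrete}
Let $G$ be a discrete group such that $B(G)$ has a separating operator Connes-amenable subalgebra. Then one can give every Kazhdan subgroup of $G$ a precompact group topology in such a way that, for Kazhdan subgroups $H\leq K$, the topology of $H$ is the one induced from $K$.
\end{theorem}

\begin{proof}
Take $D$ from Lemma \ref{lem:D}, and let $D^\natural$ be given by Lemma \ref{lem:av}. Since $p_H$ is a norm limit of convex combinations of group elements, $D^\natural(\Gamma(p_H)x)=D^\natural(x)$ for all $x$. As $\Gamma(p_H)(z_H\otimes1)=\Gamma(p_H)$, it follows that
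\begin{equation}\label{eqn:z}
D^\natural((z_H\otimes1)x)=D^\natural(x)
\end{equation}
for every Kazhdan subgroup $H$. Define
$$\theta_H(y)=D^\natural(\kappa_H(y)\otimes1)=D^\natural\big(\Gamma(p_H)(\kappa_H(y)\otimes1)\big)\qquad(y\in H^{\AP}).$$

By Lemma \ref{lem:E}, $\theta_H$ is a uniform limit of convex combinations of the functions $y\mapsto|E_{g,g'}(y)|$. Each of these takes values in $[0,1]$ and equals $1$ at $e$. Each is upper semicontinuous, because the sets $E_{g,g'}(y)$ are the sections of a closed subset of $H^{\AP}\times H^{\AP}$. Also $1-|E_{g,g'}(\cdot)|$ is subadditive, because
$$E_{g,g'}(y)\cap E_{g,g'}(y')y^{-1}\subset E_{g,g'}(yy').$$
These properties pass to $\theta_H$. So $N_H=\{y:\theta_H(y)=1\}$ is a non-empty closed subsemigroup of the compact group $H^{\AP}$, and hence a subgroup. The invariance of $D^\natural$ shows that $\theta_H$ is invariant under conjugation by the dense subgroup $H$, so $N_H$ is normal.

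If $t\neq t'$ in $G$, then $D(t\otimes t')=0$ by Lemma \ref{lem:D}(1), since $t\otimes t'\in\mc C$ and the subalgebra separates points. Thus \eqref{eqn:z} gives $\theta_H(s)=D^\natural(s\otimes1)=0$ for $s\in H\setminus\{e\}$. Therefore $H\to H^{\AP}/N_H$ is injective, and we give $H$ the induced topology.

Now let $H\leq K$ be Kazhdan subgroups, and let $\iota\colon H^{\AP}\to K^{\AP}$ be the natural map. Then $\kappa_K(\iota(y))=z_K\kappa_H(y)$. Indeed, both sides are weak*-continuous in $y$, and they agree on $H$ since $z_K\leq z_H$. By \eqref{eqn:z}, $\theta_K\circ\iota=\theta_H$. So $\iota$ induces a continuous injection $H^{\AP}/N_H\to K^{\AP}/N_K$, which is a topological embedding by compactness.
\end{proof}

Our examples are built from the groups $\EL(3,R)$ generated by the elementary matrices $e_{ij}(r)$ over a non-zero commutative unital ring $R$. They are Kazhdan groups whenever $R$ is finitely generated \cite{EJ}.

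Suppose $\EL(3,R)$ is given a precompact topology. Let $X(R)$ be the group of characters $\chi$ of $(R,+)$ such that $e_{13}(r)\mapsto\chi(r)$ is continuous. The ring acts on characters by $(a\chi)(r)=\chi(ar)$. Let $\mc S(R)$ be the set of maximal ideals of $R$ that annihilate a non-trivial element of $X(R)$.

\begin{lemma}\label{lem:ring}
The set $\mc S(R)$ is non-empty, and its members have finite index in $R$. If $R$ is a unital subring of $R'$ and the topology is induced from a precompact topology on $\EL(3,R')$, then $\mf mR'\neq R'$ for every $\mf m\in\mc S(R)$.
\end{lemma}

\begin{proof}
We take closures in a compact group that induces the topology. Let $V$ be the closure of the abelian group $e_{13}(R)e_{23}(R)$. Each $\chi\in X(R)$ extends to a continuous character $\tilde\chi$ of $V$. The closure of $e_{12}(R)$ is compact and acts continuously on the discrete dual of $V$, so the orbit of $\tilde\chi$ is finite. Now
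$$e_{12}(a)e_{23}(r)e_{12}(-a)=e_{13}(ar)e_{23}(r).$$
Hence the characters $e_{23}(r)\mapsto\chi(ar)$, for $a\in R$, are continuous and finite in number. A fixed element of $\EL(3,R)$ conjugates $e_{13}(r)$ to $e_{23}(r)$ for all $r$. So $X(R)$ is an $R$-module whose cyclic submodules are finite. It is non-zero because the topology is Hausdorff. It therefore has a simple submodule, and all of its simple submodules are finite. This proves the first assertion.

Let $\chi\in X(R)$ have annihilator $\mf m$. Extend it to $\chi'\in X(R')$, with annihilator $I'$. Then $R'/I'$ is finite and $I'\cap R\subset\mf m$. Lying over, applied to the finite rings $R/(I'\cap R)\subset R'/I'$, gives a prime ideal of $R'$ containing $\mf m$.
\end{proof}

To verify the factorization property we use the following elementary criterion.

\begin{lemma}\label{lem:FP}
Let $(L_i)$ be a net of residually finite subgroups of $G$. Suppose there are finitely supported unit vectors $\xi_i\in\ell^2(G/L_i)$ with $\|s\xi_i-\xi_i\|\to0$ for all $s\in G$. Then $G$ has the factorization property.
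\end{lemma}

\begin{proof}
Each $L_i$ has the factorization property. Composing with the conditional expectation $C^*(G)\to C^*(L_i)$ in both variables shows that $1_{\diag(L_i)}\in B_{\min}(G\times G)$. The function $(s,t)\mapsto\la s\xi_i,\xi_i\ra1_{\diag(G)}(s,t)$ is a linear combination of two-sided translates of $1_{\diag(L_i)}$, so it also lies in $B_{\min}(G\times G)$. These functions are positive definite of norm one, and they converge pointwise to $1_{\diag(G)}$.
\end{proof}

\begin{corollary}\label{cor:field}
Let $k$ be a field, let $n\geq3$, and let $G=\SL(n,k)$ with the discrete topology. Then $G$ has the factorization property, and the following are equivalent.
\begin{enumerate}
\item $B(G)$ is operator Connes-amenable.
\item $B(G)$ has a separating operator Connes-amenable subalgebra.
\item $k$ is algebraic over a finite field.
\end{enumerate}
\end{corollary}

\begin{proof}
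The finitely generated subgroups of $G$ are residually finite by Mal'cev's theorem. So Lemma \ref{lem:FP} applies, with $\xi_i$ the point mass at the trivial coset. If (3) holds, then $G$ is locally finite, hence amenable, and (1) follows. Clearly (1) implies (2).

If (3) fails, then $k$ contains a ring $R$ isomorphic to $\Z$ or to $\F_p[t]$. Suppose (2) holds, and topologize the Kazhdan subgroups of $G$ as in Theorem \ref{thm:discrete}. Choose $\mf m\in\mc S(R)$ and a non-zero $a\in\mf m$. For $R'=R[a^{-1}]$, the group $\EL(3,R')$ is a Kazhdan subgroup of $G$ and $\mf mR'=R'$. This contradicts Lemma \ref{lem:ring}.
\end{proof}

Thus $\SL(3,\mathbb Q)$ is a counterexample to the converse of Theorem \ref{thm:main}. Each of its finitely generated subgroups does satisfy that converse, by \cite[Proposition 4.6]{RSW}. A finitely generated counterexample takes more work.

\begin{theorem}\label{thm:fg}
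There is a finitely generated group $G$ with the factorization property such that $B(G)$ has no separating operator Connes-amenable subalgebra.
\end{theorem}

\begin{proof}
Fix a prime $p$, and let $R=\F_p[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$ be the group ring of $\Z^3$. The group $\Lambda=\SL(3,\Z)$ acts on $R$. Put $a=x_1-1$ and $b=x_2-1$, and let
$$R'=R[\,a^{-1}+bt,\ at\,]\subset R[a^{-1}][t].$$
Then $aR'+bR'=R'$. Substituting $t=0$ maps $R'$ into $R[a^{-1}]$, and substituting $t=-(ab)^{-1}$ maps it into $R[b^{-1}]$. As $R$ is factorial and $a,b$ are coprime, these two rings intersect in $R$. So every element of $R'\setminus R$ is a non-constant polynomial in $t$.

Let $H=\EL(3,R)$, which equals $\SL(3,R)$ by Suslin's theorem for Laurent polynomial rings over a field \cite[\S7]{Sus}. Put
$$K=\EL(3,R'),\qquad M=H\rtimes\Lambda,\qquad G=K*_HM .$$
The groups $H$, $K$ and $M$ are Kazhdan groups, and $G$ is finitely generated.

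Suppose that $B(G)$ has a separating operator Connes-amenable subalgebra, and topologize $H$, $K$ and $M$ as in Theorem \ref{thm:discrete}. Since $H$ has the topology induced from $M$, the set $\mc S(R)$ is $\Lambda$-invariant. Let $\mf m\in\mc S(R)$. The homomorphism $\Z^3\to(R/\mf m)^\times$ has cyclic image. It therefore factors through $\Z$, and its kernel contains a direct summand of rank two. After moving $\mf m$ by an element of $\Lambda$, we may thus assume that $a,b\in\mf m$. Then $\mf mR'=R'$. Since $H$ also has the topology induced from $K$, this contradicts Lemma \ref{lem:ring}.

It remains to prove that $G$ has the factorization property. We have $G=N\rtimes\Lambda$, where $N$ is the free product, amalgamated over $H$, of the groups $K_\gamma=\gamma K\gamma^{-1}$ for $\gamma\in\Lambda$. Identify the torsion group $Y=\operatorname{Hom}(\Z^3,\overline{\F}_p^{\,\times})$ with the set of ring homomorphisms $R\to\overline\F_p$. For a prime $\ell\neq p$, fix $y_\ell\in Y$ of order $\ell$, and let $\Lambda_\ell$ be the principal congruence subgroup of level $\ell$. The set
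$$\Omega=\{\gamma\in\Lambda:y_\ell(\gamma(x_1))\neq1\}$$
is a union of cosets of $\Lambda_\ell$. The proportion of cosets that it omits is $(\ell^2-1)/(\ell^3-1)$.

Let $L_\ell$ be the subgroup generated by $\Lambda_\ell$ and the groups $K_\gamma$ with $\gamma\in\Omega$. Then $L_\ell\cap\Lambda=\Lambda_\ell$, so the set $\{\gamma^{-1}L_\ell:\gamma\in\Lambda\}$ has $[\Lambda:\Lambda_\ell]$ points. It is $M$-invariant, and $K$ fixes $\gamma^{-1}L_\ell$ whenever $\gamma\in\Omega$. The normalized indicator functions of these sets are therefore asymptotically $G$-invariant as $\ell\to\infty$. By Lemma \ref{lem:FP}, it is enough to show that $L_\ell$ is residually finite.

Let $\Sigma$ be a set of representatives for $\Lambda_\ell\backslash\Omega$. Then $L_\ell$ is the free product, amalgamated over $H$, of $H\rtimes\Lambda_\ell$ and the groups $K_\gamma$ with $\gamma\in\Sigma$. Put
$$Y_\ell=\{y_\ell y':y'\in Y\text{ has order prime to }\ell\}.$$
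This set is $\Lambda_\ell$-invariant with finite orbits. It is Zariski dense, being a product of three infinite subsets of $\overline\F_p^{\,\times}$. Moreover $y(\gamma(a))\neq0$ for all $y\in Y_\ell$ and $\gamma\in\Omega$.

Let $Z\subset Y_\ell$ be finite and $\Lambda_\ell$-invariant, with values in $\F_q$, and put $F=\SL(3,\F_q)^Z$. The evaluation map $h\mapsto(y(h))_{y\in Z}$ extends to a homomorphism $H\rtimes\Lambda_\ell\to F\rtimes\Lambda_\ell$, where $\Lambda_\ell$ permutes the coordinates of $F$. For $\gamma\in\Sigma$ and $y\in Z$, the map $y\circ\gamma$ extends to a ring homomorphism $R[a^{-1}][t]\to\F_q[t]$ fixing $t$. This gives homomorphisms
$$K_\gamma\to\SL(3,\F_q[t])^Z,\qquad\gamma c\gamma^{-1}\mapsto\big((y\circ\gamma)(c)\big)_{y\in Z},$$
which agree with the evaluation map on $H$. Together, these maps send $L_\ell$ to a free product of finitely many residually finite groups amalgamated over the finite group $F$. Such a product is residually finite \cite{Bau}.

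Elements of $(H\rtimes\Lambda_\ell)\setminus H$ are mapped outside $F$. If $c\in K\setminus H$, then some entry of $c$ is non-constant in $t$, because $H=\SL(3,R)$. By Zariski density, $\gamma c\gamma^{-1}$ is mapped outside $F$ once $Z$ is large enough. Likewise, a given non-trivial element of $H$ has non-trivial image for large $Z$. So any non-trivial reduced word in $L_\ell$ is mapped to a non-trivial reduced word for a suitable $Z$. Hence $L_\ell$ is residually finite.
\end{proof}

\begin{remark}
Corollary \ref{cor:field} and Theorem \ref{thm:fg} show that \cite[Theorem 4.2]{RSW} has no converse, even when one is free to choose the subalgebra. A fortiori, \cite[Problem 5.4]{RSW} has a negative answer. By \cite[Remark 5.6]{RSW}, the same groups satisfy $\mc C\neq C^*(G)\otimes_{\min}C^*(G)$, so \cite[Problem 5.5]{RSW} has a negative answer as well.
\end{remark}

\section{Closing Remarks}\label{sec:end}

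For groups with injective group von Neumann algebra, Corollary \ref{cor:inj} answers Problem \ref{prob:main} completely. Outside this class, our results give necessary conditions, together with the exact statements in Corollaries \ref{cor:T} and \ref{cor:field}. Since these conditions follow from the existence of a separating subalgebra alone, they cannot distinguish between maximally almost periodic groups. The following case seems to us the most natural one to consider next.

\begin{prob}
Is $B(\F_2\times\F_2)$ operator Connes-amenable, where $\F_2$ now denotes the free group of rank two?
\end{prob}

Corollary \ref{cor:T} decides when a group with property (T) admits a separating operator Connes-amenable subalgebra, but not when $B(G)$ itself is operator Connes-amenable. A negative answer to the next problem would imply, by \cite[Theorem 4.6]{RunS}, that no infinite discrete Kazhdan group has a residually finite dimensional full C*-algebra.

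\begin{prob}
Is there a non-compact group with property (T) for which $B(G)$ is operator Connes-amenable?
\end{prob}

Finally, we do not know whether the two obstructions available for discrete groups are the only ones at the level of subalgebras.

\begin{prob}
Suppose a discrete group $G$ has the factorization property and satisfies the conclusion of Theorem \ref{thm:discrete}. Must $B(G)$ have a separating operator Connes-amenable subalgebra?
\end{prob}

\end{document}
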